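\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Mo}{Mon}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Ball quotients and twistor families]{Ball quotients and twistor families of manifolds of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boissi\`ere, Camere and Sarti that parametrizes $K(T)$-general marked manifolds of $K3^{[n]}$-type, with a non-symplectic automorphism of odd prime order, by a hyperplane complement in a complex ball. The structure theorems on MBM classes are not assumed: a chain of four positive three-spaces and a convexity argument take their place.
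\end{abstract}

\maketitle

\section{Introduction}

Dolgachev and Kond\=o \cite{DK} parametrized $K3$ surfaces with a non-symplectic automorphism of order at least three by open subsets of complex ball quotients. For irreducible holomorphic symplectic (IHS) manifolds of higher dimension, non-isomorphic birational models may share both the period and the action on cohomology. For manifolds of $K3^{[n]}$-type, this difficulty was handled by Joumaah \cite{Joumaah} for involutions, and by Boissi\`ere, Camere and Sarti \cite{BCS} for prime order $p\geq 3$. The main result of \cite{BCS}, its Theorem 5.6, says that the period map is a bijection from the set of $K(T)$-general marked pairs onto the complement of two explicit hyperplane arrangements in a ball. Brandhorst and Cattaneo \cite{BC} later extended this theory to other deformation types.

Besides the Torelli theorem, the proof in \cite{BCS} quotes two theorems of Amerik and Verbitsky \cite{AV}: the deformation invariance of MBM classes, and the chamber decomposition of the positive cone. It also quotes the surjectivity of the lattice polarized period map and a lemma of Joumaah. It starts from some manifold with the given period and changes the birational model twice, first to obtain the automorphism and then to reach the prescribed chamber.

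Here we keep the Torelli theorem and quote none of the other four results. We use instead the existence of twistor families and the description of the K\"ahler cone of a manifold without curves, both of which already underlie \cite{AV}. Three exchanges of a basis vector show that whether a positive three-space comes from a K\"ahler class depends only on the lattice orthogonal to it, and does so monotonically. Convexity of K\"ahler cones then forces a minimal obstructing lattice to have rank one. Restricting to invariant classes gives a single identity, \eqref{fibre}, from which both the image and the injectivity locus are read off. This requires no deformation of rational curves, no local finiteness of walls and no search for a birational model.

The ideas have the following sources. Chains of twistor lines go back to Siu and Looijenga and are central in Verbitsky's work; see the accounts in \cite{Bourbaki, Looijenga}. They were applied to the deformation invariance of walls in \cite[\S 5.3]{AV} and \cite[Theorem 1.3]{Mongardi}, and Lemma \ref{chain} is an explicit, monotone form of that argument. The statement of Proposition \ref{criterion} is due to Amerik and Verbitsky \cite[Theorem 4.9]{AVteich}, who deduce it from the two theorems above, whereas we prove it directly. Indexing the fibres of the period map by chambers is due to Markman \cite[\S 5]{Markman}.

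After fixing the notation in \S\ref{prelim} and \S\ref{polarizations}, we determine the K\"ahler three-spaces in \S\ref{threespaces}. We obtain the image of the period map in \S\ref{image} and the main result, Theorem \ref{main}, in \S\ref{injective}. For completeness, \S\ref{quotients} derives the quasi-projectivity of the quotient by the usual arithmetic argument; no simplification is claimed for that step.

\section{Preliminary notions}\label{prelim}

\subsection{Lattices and positive subspaces}

Let $L$ be the Beauville--Bogomolov--Fujiki lattice of a manifold of $K3^{[n]}$-type, with bilinear form $(\cdot,\cdot)$ and $q(x)=(x,x)$. Its signature is $(3,20)$. A subspace of $L_\IR$ is \emph{positive} if $q$ is positive definite on it. The orthogonal complement of a positive three-space is negative definite. For a vector or a subspace $A$ of $L_\IR$ we put
$$
N(A):=L\cap A^\perp .
$$
In any subspace $W$ the vectors $c$ with $N(c)=N(W)$ are dense, since they form the complement of countably many proper subspaces.

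\subsection{Marked IHS manifolds}

Let $\cM_L$ be the moduli space of marked pairs $m=(X,\phi)$, where $X$ is of $K3^{[n]}$-type and $\phi\colon L\to H^2(X,\IZ)$ is an isometry. Two pairs lie in the same connected component exactly when $\phi'\circ\phi^{-1}$ is a parallel transport operator. We fix a component $\cM_L^+$, with period map
$$
\cP\colon\cM_L^+\to\Omega_L=\{\omega\in\IP(L_\IC)\mid q(\omega)=0,\ (\omega,\bar\omega)>0\},\qquad \cP(m)=\phi^{-1}(H^{2,0}(X)).
$$
The map $\omega\mapsto P_\omega:=\langle \operatorname{Re}\omega,\operatorname{Im}\omega\rangle$ identifies $\Omega_L$ with the set of oriented positive planes. If $\cP(m)=\omega$, then $\NS(X)=\phi(N(P_\omega))$. We write $\cK_m\subset L_\IR$ for the preimage under $\phi$ of the K\"ahler cone of $X$. It is a non-empty open convex cone in $P_\omega^\perp$.

Orthogonal projection onto one oriented positive three-space orients all the others. Since $\cM_L^+$ is connected, we can choose this orientation so that $(\operatorname{Re}\omega,\operatorname{Im}\omega,\kappa)$ is a direct basis whenever $m\in\cM_L^+$, $\omega=\cP(m)$ and $\kappa\in\cK_m$ (see \cite[\S 4]{Markman}). For any $\omega\in\Omega_L$ put
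$$
C_\omega:=\{h\in P_\omega^\perp\mid q(h)>0,\ (\operatorname{Re}\omega,\operatorname{Im}\omega,h)\text{ is direct}\}.
$$
This is an open convex cone in $P_\omega^\perp$, and $\phi(C_\omega)$ is the positive cone of $X$ for every $(X,\phi)\in\cP^{-1}(\omega)$.

We use three standard theorems.

\begin{theorem}[Torelli theorem; {\cite{Verbitsky}, \cite[Theorem 1.3]{Markman}}]\label{torelli}
If $m,m'\in\cM_L^+$ have the same period and $\cK_m\cap\cK_{m'}\neq\emptyset$, then $m=m'$.
\end{theorem}

\begin{theorem}[Twistor families; {\cite[1.13, 1.17]{Huybrechts}}]\label{twistor}
Let $m\in\cM_L^+$, $\kappa\in\cK_m$ and $W=P_{\cP(m)}+\IR\kappa$. Every oriented plane in $W$ is the period of some $m'\in\cM_L^+$ with $\cK_{m'}\cap W\neq\emptyset$.
\end{theorem}

\begin{theorem}[{\cite{HuyCone}; see also \cite{Boucksom}}]\label{nocurves}
If an IHS manifold contains no compact curve, its K\"ahler cone equals its positive cone.
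\end{theorem}

\subsection{MBM classes}

Only the definition is needed. A class $\delta\in\NS(X)$ of negative square is \emph{MBM} if $\delta^\perp$ contains a face, of codimension one, of $g(f^*\cK_Y)$. Here $f\colon X\dashrightarrow Y$ is some bimeromorphic map to an IHS manifold with K\"ahler cone $\cK_Y$, and $g$ is some monodromy operator of $X$ preserving the Hodge structure. As in \cite{BCS}, let $\Delta(L)$ be the set of $\delta\in L$ such that $\phi(\delta)$ is MBM for at least one $(X,\phi)\in\cM_L^+$.

The map $g\circ f^*$ is a Hodge isometry and a parallel transport operator \cite[Theorem 3.1]{Markman}. So $(Y,(g\circ f^*)^{-1}\circ\phi)$ is a point of $\cM_L^+$ with the same period as $(X,\phi)$, and the definition takes the following form.

\begin{defi}\label{mbm}
A vector $\delta\in L$ with $q(\delta)<0$ belongs to $\Delta(L)$ if there is $m\in\cM_L^+$, with period $\omega$ orthogonal to $\delta$, such that the boundary of $\cK_m$ in $P_\omega^\perp$ contains a non-empty open subset of $P_\omega^\perp\cap\delta^\perp$.
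\end{defi}

For $\omega\in\Omega_L$ we put $\Delta_\omega:=\Delta(L)\cap P_\omega^\perp$.

\section{$(\rho,T)$-polarizations and $K(T)$-generality}\label{polarizations}

We recall the setting of \cite{BCS}. Let $\rho$ be a representation on $L$ of a cyclic group of prime order $p\geq3$, and let $r\in O(L)$ be the image of a fixed generator. Let $T$ be the invariant lattice, assumed of signature $(1,\rank T-1)$, and put $S=L\cap T^\perp$.

\begin{defi}
A marked pair $(X,\phi)$ is \emph{$(\rho,T)$-polarized} if $X$ is projective, $\phi(T)\subset\NS(X)$, and $\phi\circ r\circ\phi^{-1}=\sigma^*$ for some $\sigma\in\Aut(X)$.
\end{defi}

We assume throughout that $\cM_L^+$ contains such a pair. Let $\xi$ be a primitive $p$-th root of unity, let $S(\xi)\subset S_\IC$ be the corresponding eigenspace of $r$, and put
$$
\Omega_T^{\rho,\xi}:=\{\omega\in\IP(S(\xi))\mid q(\omega+\bar\omega)>0\}.
$$
We suppose this set non-empty, as otherwise there is nothing to prove. Since $\xi^2\neq1$, the space $S(\xi)$ is isotropic, so $\Omega_T^{\rho,\xi}\subset\Omega_L$. Since $S$ has only two positive directions, the hermitian form $(x,\bar y)$ on $S(\xi)$ has only one, so $\Omega_T^{\rho,\xi}$ is a complex ball, possibly a point. In particular it is connected, and therefore
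$$
C_T:=C_\omega\cap T_\IR
$$
is the same component of $\{x\in T_\IR\mid q(x)>0\}$ for all $\omega\in\Omega_T^{\rho,\xi}$. We denote by $\cM_T^{\rho,\xi}$ the set of $(\rho,T)$-polarized pairs in $\cM_L^+$ with period in $\Omega_T^{\rho,\xi}$.

Put $\Delta(T)=\Delta(L)\cap T$ and $\Delta(S)=\Delta(L)\cap S$. Fix a connected component $K(T)$ of $C_T\setminus\bigcup_{\delta\in\Delta(T)}\delta^\perp$.

\begin{defi}
A pair $m=(X,\phi)\in\cM_T^{\rho,\xi}$ is \emph{$K(T)$-general} if its invariant K\"ahler cone is $\phi(K(T))$, that is, if $\cK_m\cap T_\IR=K(T)$. These pairs form the set $\cM_{K(T)}^{\rho,\xi}$.
\end{defi}

Write each $\delta\in L$ as $\delta_T+\delta_S$ with $\delta_T\in T_\IQ$ and $\delta_S\in S_\IQ$. Let $\Delta'(K(T))$ be the set of $\delta\in\Delta(L)$ with $q(\delta_T)<0$, $q(\delta_S)<0$ and $\delta^\perp\cap K(T)\neq\emptyset$. With $H_\delta:=\{\omega\in\Omega_T^{\rho,\xi}\mid(\omega,\delta)=0\}$, the two arrangements are
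$$
\Delta:=\bigcup_{\delta\in\Delta(S)}H_\delta,\qquad \Delta':=\bigcup_{\delta\in\Delta'(K(T))}H_\delta .
$$

\section{K\"ahler three-spaces}\label{threespaces}

The automorphism plays no role in this section.

\begin{defi}
A positive three-space is \emph{K\"ahler} if it equals $P_{\cP(m)}+\IR\kappa$ for some $m\in\cM_L^+$ and some $\kappa\in\cK_m$.
\end{defi}

For $\omega\in\Omega_L$ and $h\in C_\omega$, the space $P_\omega+\IR h$ meets $C_\omega$ exactly in the ray of $h$. So Theorem \ref{twistor} gives
\begin{equation}\label{union}
\{h\in C_\omega\mid P_\omega+\IR h\text{ is K\"ahler}\}=\bigsqcup_{m\in\cP^{-1}(\omega)}\cK_m ,
\end{equation}
where the union is disjoint by Theorem \ref{torelli}.

\begin{lemma}\label{chain}
Let $W,W'$ be positive three-spaces with $N(W')\subset N(W)$. If $W$ is K\"ahler, then so is $W'$.
\end{lemma}

\begin{proof}
We first prove an exchange rule: \emph{if $V$ is K\"ahler and $P\subset V$ is a plane with $N(P)=N(V)$, then every positive three-space containing $P$ is K\"ahler.} Orient $P$. Theorem \ref{twistor} gives a pair $(X,\phi)$ with period $P$ and a K\"ahler class in $\phi(V)$. This class is orthogonal to $\phi(N(V))=\NS(X)$. Integration over a compact curve is a rational linear form vanishing on $H^{2,0}(X)$, so it is the pairing with an element of $\NS(X)_\IQ$. A curve in $X$ would thus have volume zero. Hence there is none, and the rule follows from Theorem \ref{nocurves}.

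Now choose $c\in W$ with $N(c)=N(W)$. Two independent vectors of $W'\cap c^\perp$ span with $c$ a positive three-space. Moving them slightly inside $W'$, we get $a,b\in W'$ such that $N(a)=N(W')$ and $\langle a,b,c\rangle$ is still a positive three-space. Choose a non-zero $d\in W$ orthogonal to $b$ and $c$, so that $\langle b,c,d\rangle$ is also a positive three-space. Consider the chain
$$
W\supset\langle c,d\rangle\subset\langle b,c,d\rangle\supset\langle b,c\rangle\subset\langle a,b,c\rangle\supset\langle a,b\rangle\subset W'.
$$
We apply the rule three times, from left to right. It applies to the first two planes because a lattice vector orthogonal to $c$ is orthogonal to $W$, and so to $d$. It applies to the third because $N(a)=N(W')\subset N(W)=N(c)$.
\end{proof}

\begin{prop}\label{criterion}
A positive three-space $W$ is K\"ahler if and only if $N(W)\cap\Delta(L)=\emptyset$.
\end{prop}

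\begin{proof}
Suppose $\delta\in N(W)\cap\Delta(L)$, and take $m$ and $\omega$ as in Definition \ref{mbm}. In the open subset of $P_\omega^\perp\cap\delta^\perp$ given there, choose $h$ with $q(h)\neq0$ and not orthogonal to any vector of $N(P_\omega)\setminus\IQ\delta$. Then $h\in C_\omega$, and $W'=P_\omega+\IR h$ satisfies $N(W')=L\cap\IQ\delta\subset N(W)$. The point $h$ lies on the boundary of one of the disjoint open sets in \eqref{union}, so it belongs to none of them. Thus $W'$ is not K\"ahler, and by Lemma \ref{chain} neither is $W$.

Conversely, suppose that $W$ is not K\"ahler. Among the non-K\"ahler positive three-spaces $V$ with $N(V)\subset N(W)$, take one for which $N:=N(V)$ has least rank. K\"ahler three-spaces exist, so $N\neq0$ by Lemma \ref{chain}. Choose $\omega$ with $P_\omega\subset V$ and $N(P_\omega)=N$. For $h\in C_\omega$ we have $N(P_\omega+\IR h)=N\cap h^\perp$. Hence $P_\omega+\IR h$ is K\"ahler if $h\notin N^\perp$, by minimality, and is not K\"ahler if $h\in N^\perp$, by Lemma \ref{chain}. So \eqref{union} reads
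$$
C_\omega\setminus N^\perp=\bigsqcup_{m\in\cP^{-1}(\omega)}\cK_m .
$$
The subspace $N^\perp$ contains the ray $V\cap C_\omega$, so the left side is not convex. As each $\cK_m$ is convex and open, there are at least two of them, and the left side is disconnected. A subspace of codimension at least two cannot disconnect an open convex set. Therefore $N=\IZ\delta$ has rank one, and the cones $\cK_m$ are the two halves into which $\delta^\perp$ cuts $C_\omega$. Finally $q(\delta)<0$, since $\delta\in V^\perp$. So $\delta\in N(W)\cap\Delta(L)$.
\end{proof}

\section{The image and the fibres of the period map}\label{image}

\begin{lemma}\label{invariant}
A pair $m=(X,\phi)\in\cM_L^+$ with period in $\Omega_T^{\rho,\xi}$ is $(\rho,T)$-polarized if and only if $\cK_m\cap T_\IR\neq\emptyset$.
\end{lemma}

\begin{proof}
If $m$ is $(\rho,T)$-polarized and $\kappa\in\cK_m$, then $\sum_{i=0}^{p-1}r^i\kappa\in\cK_m\cap T_\IR$.

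For the converse, consider the homeomorphism $m\mapsto rm:=(X,\phi\circ r^{-1})$ of $\cM_L$. It fixes a point of $\cM_L^+$ by our standing assumption, so it preserves $\cM_L^+$. The pairs $m$ and $rm$ have the same period, and $\cK_{rm}=r(\cK_m)$ contains $\cK_m\cap T_\IR$. Theorem \ref{torelli} gives $rm=m$, which means that $\phi\circ r\circ\phi^{-1}$ is induced by an automorphism. Moreover $\phi(T)\subset\NS(X)$, and $X$ is projective because the open cone $\cK_m\cap T_\IR$ of $T_\IR$ contains an integral class.
\end{proof}

By Proposition \ref{criterion}, the left side of \eqref{union} is $C_\omega\setminus\bigcup_{\delta\in\Delta_\omega}\delta^\perp$. For $\omega\in\Omega_T^{\rho,\xi}$, we intersect \eqref{union} with $T_\IR$ and apply Lemma \ref{invariant} to obtain
\begin{equation}\label{fibre}
U_\omega:=C_T\setminus\bigcup_{\delta\in\Delta_\omega}\delta^\perp=\bigsqcup_{m\in\cM_T^{\rho,\xi},\ \cP(m)=\omega}(\cK_m\cap T_\IR).
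\end{equation}
The sets on the right are non-empty, convex and open in $T_\IR$. So they are exactly the connected components of $U_\omega$, each occurring once.

\begin{theorem}[{\cite[Theorem 4.5]{BCS}}]\label{surjective}
We have $\cP(\cM_T^{\rho,\xi})=\Omega_T^{\rho,\xi}\setminus\Delta$.
\end{theorem}

\begin{proof}
By \eqref{fibre}, a point $\omega$ of the ball is in the image if and only if $U_\omega\neq\emptyset$. Countably many proper subspaces of $T_\IR$ cannot cover $C_T$. So $U_\omega$ is empty exactly when some $\delta\in\Delta_\omega$ is orthogonal to $T$, that is, when $\omega\in\Delta$.
\end{proof}

\section{The period map on $K(T)$-general pairs}\label{injective}

\begin{theorem}[{\cite[Theorem 5.6]{BCS}}]\label{main}
The map $\cP$ sends $\cM_{K(T)}^{\rho,\xi}$ bijectively onto
$$
\Omega:=\Omega_T^{\rho,\xi}\setminus(\Delta\cup\Delta').
$$
\end{theorem}

\begin{proof}
Let $\omega\in\Omega_T^{\rho,\xi}$. Since $\Delta(T)\subset\Delta_\omega$, the set $U_\omega$ lies in $C_T\setminus\bigcup_{\delta\in\Delta(T)}\delta^\perp$. So $K(T)$ is a component of $U_\omega$ as soon as it is contained in $U_\omega$. By \eqref{fibre}, there is exactly one $K(T)$-general pair with period $\omega$ if $K(T)\subset U_\omega$, and there is none otherwise.

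If $\omega\in\Delta\cup\Delta'$, then $K(T)\not\subset U_\omega$ by definition. Conversely, suppose that some $\delta\in\Delta_\omega$ is orthogonal to some $h\in K(T)$. Since $P_\omega\subset S_\IR$ and $h\in T_\IR$, both $\delta_T$ and $\delta_S$ are orthogonal to the positive three-space $P_\omega+\IR h$. So each of them is zero or has negative square. We have $\delta_S\neq0$, because $h$ is orthogonal to no element of $\Delta(T)$. If $\delta_T=0$, then $\delta\in\Delta(S)$ and $\omega\in\Delta$. Otherwise $\delta\in\Delta'(K(T))$ and $\omega\in\Delta'$.
\end{proof}

\section{The arithmetic quotient}\label{quotients}

The monodromy group $\Mo^2(L)$ is the stabilizer of $\cM_L^+$ in $O(L)$. Let $\Mo^2(T,\rho)$ be the subgroup of elements that commute with $r$ and fix $T$ pointwise, and let $\Gamma$ be its image in $O(S)$. As in \cite{BCS}, passing to the quotient uses two further known facts, neither of which was needed above:
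\begin{itemize}
\item $\Mo^2(L)$ has finite index in $O(L)$ \cite[Lemma 7.5]{Markman};
\item $q$ is bounded on the primitive vectors of $\Delta(L)$ \cite{BHT, AVcone}.
\end{itemize}

\begin{cor}[{\cite[Corollary 6.5]{BCS}}]
The period map identifies $\cM_{K(T)}^{\rho,\xi}/\Mo^2(T,\rho)$ with $\Omega/\Gamma$, which is quasi-projective of dimension $\dim S(\xi)-1$.
\end{cor}

\begin{proof}
The group $\Mo^2(T,\rho)$ acts by change of marking and preserves all the data of \S\ref{polarizations}. So the bijection of Theorem \ref{main} is equivariant.

Through $r$, the space $S_\IQ$ is a $\IQ(\xi)$-vector space. The centralizer of $r$ in $O(S_\IQ)$ is the unitary group of $\beta(x,y)=\sum_{i=0}^{p-1}(x,r^iy)\xi^i$. An isometry of $S$ acting trivially on $S^\vee/S$ extends to $L$ by the identity on $T$, so $\Gamma$ is an arithmetic subgroup of this group. Hence $\Omega_T^{\rho,\xi}/\Gamma$ is quasi-projective \cite{BB}.

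Each removed hyperplane is $H_v$, where $v=\delta_S\in S^\vee$ for a primitive $\delta\in\Delta(L)$, and $q(\delta)\leq q(v)<0$. It is a proper subset of the ball, because $v$ is rational and the Galois conjugates of $S(\xi)$ span $S_\IC$. If it contains a point $\omega$, all the $r^iv$ lie in the negative definite space $S_\IR\cap P_\omega^\perp$, so $|(v,r^iv)|\leq|q(v)|$. For these $v$, the number $\beta(v,v)$ therefore takes finitely many values. They are non-zero, since the trace of $\beta(v,v)$ is $p\,q(v)$.

The vectors of a given non-zero norm form a closed orbit of the algebraic unitary group. Those in $S^\vee$ thus fall into finitely many $\Gamma$-orbits \cite[Theorem 6.9]{BHC}. So the image of $\Delta\cup\Delta'$ in $\Omega_T^{\rho,\xi}/\Gamma$ is a finite union of images of arithmetic quotients of smaller balls. These are proper closed algebraic subsets \cite{BB, Borel}.
\end{proof}

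\section{An example and a final remark}

\subsection{Invariant lattices of rank one}
If $\rank T=1$, then $C_T$ is a ray, so \eqref{fibre} has at most one term on the right. Hence $\cP$ maps the whole of $\cM_T^{\rho,\xi}$ bijectively onto $\Omega_T^{\rho,\xi}\setminus\Delta$. This covers the case $T=\langle6\rangle$ of \cite[\S 7.1]{BCS}, which comes from cubic threefolds.

\subsection{Other deformation types and orders}
The proofs of Theorems \ref{surjective} and \ref{main} use neither the deformation type nor the primality of $p$. With the definitions of \S\ref{polarizations}, they apply to any IHS manifolds, any $r$ of finite order and any eigenvalue $\xi\neq\pm1$. In general $\sigma$ is then determined only up to automorphisms acting trivially on $H^2(X,\IZ)$; compare \cite{BC}.

\end{document}
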